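\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\Partner}{\textup{\textsc{Partner}}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{A Simple Constant-Round MPC Algorithm\\ for Unit-Monge Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koo's theorem that the min-plus product of two unit-Monge matrices can be computed by a deterministic, fully-scalable massively parallel algorithm in $O(1)$ rounds. The earlier proof splits the inner index of the product and merges polynomially many partial products at once. Our algorithm has no merging step. It determines the output permutation one digit at a time, as in radix sort, using only sorting and prefix scans.
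\end{abstract}

\section{Introduction}
A \emph{unit-Monge matrix} is the table of dominance counts of a permutation. Tiskin \cite{Tis08,Tis15} showed that these matrices are closed under the min-plus product, and made that product a basic tool for the \emph{longest increasing subsequence} (LIS) and longest common subsequence problems. Koo \cite{Koo24} proved that it can be computed in constantly many rounds of massively parallel computation, and obtained an exact $O(\log n)$-round LIS algorithm as a consequence.

Most of Koo's proof is spent on merging $n^{\Omega(1)}$ recursively computed products without exceeding the total space. In this paper, we prove the same theorem by a recursion on the output, whose subproblems are independent and never have to be merged.

\subsection{The MPC Model}
We use the \emph{Massively Parallel Computation} (MPC) model \cite{KSV10,GSZ11} with the parameters of \cite{Koo24}. Fix a constant $0<\delta<1$, and let $m=\lceil n^\delta\rceil$ and $s=\lceil n^{1-\delta}\rceil$. The input is spread over $m$ machines, each of which can store $O(s)$ numbers of $O(\log n)$ bits. In a round, every machine computes locally and then sends and receives $O(s)$ numbers. An algorithm is \emph{fully-scalable} if it works for every $\delta$. Hidden constants may depend on $\delta$. The model of \cite{Koo24} allows an additional polylogarithmic factor in space, which we do not need.

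\subsection{Previous works}
\paragraph{Splitting the inner index}
Tiskin's $O(n\log n)$-time sequential algorithm \cite{Tis15} halves the range of the inner index and merges the two products along a monotone path. Gawrychowski, Gorbachev and Kociumaka \cite{GGK25} generalized it and gave a more elementary analysis. In MPC terms, the parallel algorithm of Krusche and Tiskin \cite{KT10} takes $O(\log n)$ rounds when $\delta<1/3$, and that of Cao, Huang and Su \cite{CHS23} takes $O(\log^3 n)$ rounds for every $\delta$.

Koo \cite{Koo24} splits the range into polynomially many parts, and gives the only previous proof of the constant-round bound that we know of. That proof characterizes the output through a family of monotone demarcation lines. It locates the lines on a coarse grid by a tree search for every pair of subproblems, and traces them through the grid cells with a sweep. A charging argument then bounds the data needed by the cells.

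\paragraph{Splitting the output}
Our recursion is closer to Tiskin's earlier $O(n^{1.5})$-time algorithm \cite{Tis08}. That algorithm divides the output into blocks, keeps the input nonzeros in the rows and columns of each block, and summarizes the others. One nonzero can be kept by many blocks, so the total size of the subproblems grows with the depth. We also use the idea of summarizing, but keep each nonzero in exactly one subproblem.

\paragraph{Greedy matchings}
Erickson \cite{Eri25} describes the product as a greedy pairing of the nonzeros of the two factors, governed by maximum systems of ``up--down pairs''. Our encoding in Section~\ref{sec:words} expresses this viewpoint through prefix sums. Lemma~\ref{lem:freeze} is an instance of a familiar property of the matroid greedy algorithm \cite{Edm71}: deleting a rejected element or contracting an accepted one changes no other decision. We prove both statements directly.

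\subsection{Our contribution}
We give a new proof of the main theorem of \cite{Koo24}. The product $\boxdot$ is defined in Section~\ref{sec:notation}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $P_A$ and $P_B$ be $n\times n$ permutation matrices, given by the positions of their nonzeros. A deterministic fully-scalable MPC algorithm finds the nonzeros of $P_C=P_A\boxdot P_B$ in $O(1)$ rounds.
\end{theorem}

The only algorithmic result that we take as a black box is constant-round sorting. Demarcation lines, tree searches and grid cells do not appear. The same algorithm also gives Koo's extension to the subunit-Monge case.

\begin{theorem}\label{thm:sub}
Theorem~\ref{thm:main} remains true for sub-permutation matrices.
\end{theorem}

\subsection{Technical Overview}
We write the input as a word with one \emph{row letter} for each nonzero of $P_A$ and one \emph{column letter} for each nonzero of $P_B$. Each letter has a \emph{key}, which records its row or column. The product pairs every row letter with a column letter, its \emph{partner}, and we want to find the key of that partner. In base $H\approx s^{1/3}$, a key has $O(1)$ digits. The algorithm rests on three observations.

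\paragraph{One-digit keys are easy}
If all keys have one digit, a partner's key is determined by the extreme prefix and suffix sums of the word under $O(H^2)$ assignments of values to letters. A machine can summarize its letters for all of these assignments at once, so two scans solve the problem.

\paragraph{Column keys can be handled digit by digit}
Suppose that each row letter knows the leading digit of its partner's key. To continue with the pairs of leading digit $e$, we replace all other letters by constants. This changes none of the remaining pairs. Runs of constants can be compressed, so the $H$ subproblems together have linear size.

\paragraph{Rows and columns are symmetric}
The first two observations solve the problem for one-digit row keys and arbitrary column keys. Reading the word backwards solves it for arbitrary row keys and one-digit column keys. A second use of the digit-by-digit step then solves it in general.

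\section{Preliminaries}
\subsection{Notations}\label{sec:notation}
We write $[a:b]=\{a,\dots,b\}$ and $[a:b)=\{a,\dots,b-1\}$, and $\mathbb I[\cdot]$ for the indicator of a condition. A \emph{sub-permutation matrix} is a $0/1$ matrix with at most one nonzero in every row and column. For an $n\times n$ sub-permutation matrix $P$, indexed from $1$, put
\[
P^\Sigma(i,k)=\sum_{a>i,\ b\le k}P(a,b)\qquad(i,k\in[0:n]).
\]
Its entries are recovered by
\begin{equation}\label{eq:density}
P(i,k)=P^\Sigma(i-1,k)-P^\Sigma(i,k)-P^\Sigma(i-1,k-1)+P^\Sigma(i,k-1).
\end{equation}
The product $P_C=P_A\boxdot P_B$ is defined by
\[
P_C^\Sigma(i,k)=\min_{j\in[0:n]}\bigl(P_A^\Sigma(i,j)+P_B^\Sigma(j,k)\bigr).
\]
It is a (sub-)permutation matrix whenever both factors are \cite{Tis13,Tis15}.

We assume $n\ge2$. Let $H=\lceil s^{1/3}\rceil$, and let $N=H^d$ be the least power of $H$ greater than $n$. Then $d=O(1)$.

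\subsection{Basic tools}
\begin{lemma}[Sorting \cite{Goo99,GSZ11}]\label{lem:sort}
Given $O(n)$ records of $O(1)$ numbers each, with $O(s)$ records per machine, we can deterministically sort them across the machines and label them with their ranks in $O(1)$ rounds.
\end{lemma}

The second tool is the usual parallel prefix computation \cite{LF80}, applied to small tables.

\begin{lemma}[Scan]\label{lem:scan}
Consider a monoid whose elements are stored and multiplied in space $O(H^2)$. If machine $i$ holds an element $\tau_i$, then in $O(1)$ rounds every machine $i$ can learn $\tau_1\cdots\tau_{i-1}$.
\end{lemma}
\begin{proof}
Take an $H$-ary tree of height $O(1)$ whose leaves are the machines, and simulate each node on its leftmost leaf. Going up, each node computes the product of its leaves. Going down, it sends each child the product of all leaves to the left of that child. A node handles $O(H)$ elements, which occupy $O(H^3)=O(s)$ space.
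\end{proof}

\section{Proof of the Main Theorem}
Sections~\ref{sec:words} and~\ref{sec:restrict} contain the combinatorics. Sections~\ref{sec:base} and~\ref{sec:digits} contain the algorithm.

\subsection{Preliminaries}\label{sec:words}
A \emph{word} is a sequence of letters, each of which is an integer \emph{constant}, a \emph{row letter} or a \emph{column letter}. Row and column letters are called \emph{switches}, and each has a nonnegative integer \emph{key}. A switch that is off has value $0$. When it is on, a row letter has value $+1$ and a column letter has value $-1$.

Once the switches are set, let $\pre(u)$ be the minimum prefix sum of a word $u$, and let $\suf(u)$ be its maximum suffix sum. The empty prefix and suffix are included. For a fixed word $w$, let $\mu(S)$ be the value of $\pre(w)$ when exactly the switches in $S$ are on. The \emph{gain} of a row letter $r\notin S$ at $S$ is $\mu(S\cup\{r\})-\mu(S)$.

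\begin{lemma}\label{lem:gain}
Let $w=u\,r\,v$, where $r$ is a row letter. The gain of $r$ at $S$ equals
\[
\mathbb I\bigl[\suf(u)+\pre(v)<0\bigr],
\]
evaluated with exactly the switches in $S$ on. In particular, adding row letters to $S$ cannot increase the gain, and adding column letters cannot decrease it.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sum of $u$. The minimum over prefixes that omit $r$ is $\alpha=\sigma-\suf(u)$. With $r$ off, the minimum over prefixes that contain $r$ is $\beta=\sigma+\pre(v)$. Since these are integers, the gain is $\min(\alpha,\beta+1)-\min(\alpha,\beta)=\mathbb I[\beta<\alpha]$. Finally, both $\suf$ and $\pre$ are nondecreasing in the value of each letter.
\end{proof}

List the row letters as $r_1,r_2,\dots$ by increasing key, breaking ties from left to right. List the column letters as $c_1,c_2,\dots$ by increasing key, breaking ties from right to left. We call these the \emph{row order} and the \emph{column order}. Define
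\[
U_x=\{r_1,\dots,r_x\},\qquad D_y=\{c_1,\dots,c_y\},\qquad M(x,y)=\mu(U_x\cup D_y),
\]
where $U_0=D_0=\emptyset$. The \emph{gain function} of $r=r_x$ is
\[
g_r(y)=M(x,y)-M(x-1,y).
\]
We call $r$ and $c_y$ \emph{partners} if $g_r(y)-g_r(y-1)=1$. By Lemma~\ref{lem:gain}, $g_r$ is a nondecreasing function with values in $\{0,1\}$. So $r$ has at most one partner, and if it has one, then
\begin{equation}\label{eq:partner}
g_r(y)=1\iff\text{the partner of $r$ belongs to $D_y$.}
\end{equation}

The \emph{mirror} of a word is obtained by reversing it, negating its constants, and turning row letters into column letters and vice versa. Keys are kept.

\begin{lemma}\label{lem:mirror}
A word and its mirror have the same pairs of partners.
\end{lemma}
\begin{proof}
Mirroring exchanges the row order and the column order, including the ties. A prefix sum of the mirror is the negative of a suffix sum of the word, so it equals the complementary prefix sum minus the total. If $\kappa$ is the sum of the constants of the word, the table $M^*$ of the mirror therefore satisfies
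\[
M^*(y,x)=M(x,y)-(\kappa+x-y).
\]
The last term cancels in $M(x,y)-M(x-1,y)-M(x,y-1)+M(x-1,y-1)$, which is the expression that defines partners.
\end{proof}

It follows that a column letter also has at most one partner. We call a word \emph{perfect} if every switch has a partner. For this, it suffices that there are equally many row and column letters and that every row letter has a partner.

We now encode the input. For $t\in[1:n]$, define $a_t$ and $b_t$ by $P_A(a_t,t)=P_B(t,b_t)=1$. Let $W$ be the word of length $2n$ with a row letter of key $n-a_t$ at position $2t-1$ and a column letter of key $b_t-1$ at position $2t$.

\begin{lemma}\label{lem:encode}
The word $W$ is perfect. Moreover, $P_C(i,k)=1$ if and only if the row letter of key $n-i$ and the column letter of key $k-1$ are partners.
\end{lemma}
\begin{proof}
A prefix of odd length ends in a letter of nonnegative value, so $M$ can be computed from the prefixes of even length. With no column letter on, we get $M(x,0)=0$. With all column letters on, positions $2t-1$ and $2t$ together contribute at most $0$. The whole word is then a minimizing prefix, and $M(x,n)=x-n$. Thus $g_r(0)=0$ and $g_r(n)=1$ for every $r$, and $W$ is perfect.

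The set $U_{n-i}\cup D_k$ consists of the row letters with $a_t>i$ and the column letters with $b_t\le k$. Also,
\[
P_A^\Sigma(i,j)+P_B^\Sigma(j,k)=k+\sum_{t\le j}\bigl(\mathbb I[a_t>i]-\mathbb I[b_t\le k]\bigr).
\]
Minimizing over $j$ gives $P_C^\Sigma(i,k)=k+M(n-i,k)$. By \eqref{eq:density}, we have $P_C(i,k)=g_r(k)-g_r(k-1)$ for $r=r_{n-i+1}$. This letter has key $n-i$, and $c_k$ has key $k-1$.
\end{proof}

\subsection{Restricting to an interval of columns}\label{sec:restrict}
The next lemma is what makes the subproblems of our recursion independent.

\begin{lemma}[Freezing]\label{lem:freeze}
Suppose that a row letter $z$ satisfies $g_z(y)=\gamma$ for all $y$. Then replacing $z$ by the constant $\gamma$ does not change the gain function of any other row letter.
\end{lemma}
\begin{proof}
Let $z=r_p$ and fix $y$. Put $U'_x=U_x\setminus\{z\}$ if $\gamma=0$, and $U'_x=U_x\cup\{z\}$ if $\gamma=1$. We claim that
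\[
\mu(U'_x\cup D_y)=M(x,y)+\gamma\cdot\mathbb I[x<p].
\]
If $\gamma=0$ and $x\ge p$, then $U'_x\supseteq U_{p-1}$. By Lemma~\ref{lem:gain}, the gain of $z$ at $U'_x\cup D_y$ is at most $g_z(y)=0$, which gives the claim. If $\gamma=1$ and $x<p$, then $U_x\subseteq U_{p-1}$. The gain of $z$ at $U_x\cup D_y$ is then at least $g_z(y)=1$, which again gives the claim. In the other two cases $U'_x=U_x$, and the claim is immediate.

For $x\ne p$, the new gain function of $r_x$ takes the value $\mu(U'_x\cup D_y)-\mu(U'_{x-1}\cup D_y)$ at $y$. Since $\mathbb I[x<p]=\mathbb I[x-1<p]$, this equals $M(x,y)-M(x-1,y)$.
\end{proof}

Let $w$ be perfect, and let $K=\{c_{\ell+1},\dots,c_h\}$ be an interval of its column order. The \emph{restriction} of $w$ to $K$ is the following word. Every column letter before $K$ in the column order becomes the constant $-1$, and its partner becomes $+1$. Every column letter after $K$ becomes $0$, and so does its partner.

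\begin{lemma}\label{lem:restrict}
Every switch of the restriction has the same partner as in $w$. In particular, the restriction is perfect.
\end{lemma}
\begin{proof}
First replace only the column letters. The gain function of a row letter $r$ becomes $y\mapsto g_r(\ell+y)$, for $y\in[0:h-\ell]$. By \eqref{eq:partner}, this function is constantly $1$ if the partner of $r$ was before $K$, and constantly $0$ if it was after $K$. Replace these row letters one at a time, using Lemma~\ref{lem:freeze}. Each remaining row letter $r$ still has the gain function $g_r(\ell+y)$, which jumps at its old partner.
\end{proof}

\subsection{Computing the partners for one-digit keys}\label{sec:base}
A \emph{batch} is a list of perfect words of total length $O(n)$, with at most $n$ row letters in total. It is stored in order, with $O(s)$ consecutive letters per machine. Each letter is labeled with an identifier of its word, so adjacent machines can detect word boundaries in one round. We consider the following problem.

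\begin{quote}
$\Partner(X,Y)$: given a batch with row keys in $[0:X)$ and column keys in $[0:Y)$, tell every row letter the key of its partner.
\end{quote}

\begin{lemma}\label{lem:base}
$\Partner(H,H)$ can be solved in $O(1)$ rounds.
\end{lemma}
\begin{proof}
For $a,e\in[0:H]$, the \emph{setting} $(a,e)$ turns on exactly the row letters of key less than $a$ and the column letters of key less than $e$. We indicate the setting by a subscript.

Consider a word $u\,r\,v$ in which $r$ is a row letter of key $a$. The letters preceding $r$ in the row order are the row letters of $u$ with key less than $a+1$ and the row letters of $v$ with key less than $a$. The column letters of key less than $e$ form a set $D_y$. By \eqref{eq:partner} and Lemma~\ref{lem:gain},
\begin{equation}\label{eq:test}
\text{the partner of $r$ has key less than $e$}\iff\suf_{a+1,e}(u)+\pre_{a,e}(v)<0.
\end{equation}
It suffices to let the machine holding $r$ evaluate this test for every $e$.

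Fix a setting and read the batch from left to right. Let $z$ be the value of $\suf$ on the part of the current word read so far. The start of a word updates it by $z\mapsto0$, and a letter of value $\nu$ updates it by $z\mapsto\max(0,z+\nu)$. Both maps have the form
\[
z\mapsto\max(p,z+q),\qquad p,q\in\mathbb Z\cup\{-\infty\},
\]
and maps of this form are a monoid under composition. Hence the effect of all letters on one machine, under all settings, is described by $2(H+1)^2$ numbers. By Lemma~\ref{lem:scan}, each machine learns, for every setting, the value of $z$ just before its first letter. A symmetric scan from right to left, with the update $z\mapsto\min(0,z+\nu)$, does the same for $\pre$.

A machine can now evaluate any test \eqref{eq:test} for any of its row letters by a pass over its own letters. It performs the tests one at a time, in space $O(s+H^2)=O(s)$.
\end{proof}

\subsection{Computing the remaining digits}\label{sec:digits}
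We finish with two reductions.

\begin{lemma}\label{lem:digit}
For $X,HY\le N$, the problem $\Partner(X,HY)$ reduces in $O(1)$ rounds to one call of $\Partner(X,H)$ followed by one call of $\Partner(X,Y)$.
\end{lemma}
\begin{proof}
Define the \emph{digit} of a column letter of key $k$ to be $\lfloor k/Y\rfloor$, and the digit of a row letter to be that of its partner.

\emph{Step 1: find the digits.} In a copy $\bar w$ of each word $w$, replace every column key by its digit. For $e\in[0:H]$, the column letters of digit less than $e$ form an initial segment $D_{y_e}$ of the column order in both words. The row orders are also the same. Thus $g_r(y_e)$ has the same value in $w$ and $\bar w$, for every row letter $r$. Taking $e=0$ and $e=H$ shows that $r$ has a partner in $\bar w$, so $\bar w$ is perfect. By \eqref{eq:partner}, the partners of $r$ in the two words have the same digit. So one call of $\Partner(X,H)$ tells every row letter its digit.

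\emph{Step 2: split.} For each word $w$ and each $e\in[0:H)$, let $w_e$ be the restriction of $w$ to the column letters of digit $e$, with $eY$ subtracted from their keys. By Lemma~\ref{lem:restrict}, $w_e$ is perfect and its switches keep their partners. The image of a switch in $w_e$ depends only on its type, key and digit. Therefore a machine holding a piece of $w$ can generate the corresponding piece of $w_e$.

The machine generates these pieces one at a time and compresses each at once. It cuts every maximal run of constants in the piece at a point where the prefix sum of the run is smallest, and replaces each of the two parts by its sum. This preserves $\mu(S)$ for all $S$, and hence all partners. A compressed piece with $k$ switches has at most $3k+2$ letters. Apart from the first and the last, all pieces stored on the machine are whole words $w$. For those, it discards any $w_e$ that has no switch.

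Each switch survives for exactly one $e$. Hence a machine with $k$ switches produces at most $5k+4H=O(s)$ letters, and all machines together produce $O(n)$. Sort these letters by the identifier of $w$, then by $e$, and then by their order in $w_e$. The result is a batch with column keys in $[0:Y)$, whose identifiers are pairs of an old identifier and a digit.

\emph{Step 3: recurse.} Call $\Partner(X,Y)$ on this batch. Each row letter of $w_e$ adds $eY$ to its answer and sends the result back to the position it came from.
\end{proof}

\begin{lemma}\label{lem:swap}
$\Partner(N,H)$ reduces in $O(1)$ rounds to one call of $\Partner(H,N)$.
\end{lemma}
\begin{proof}
Sort a copy of all row letters in the batch by key, breaking ties by position, and replace each row key by its rank in $[0:n)$. This preserves the row order within each word, and so it preserves partners. The new keys identify the row letters uniquely.

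Mirror every word by reversing the whole batch and changing the letters locally. By Lemma~\ref{lem:mirror}, the result is an instance of $\Partner(H,N)$, and solving it tells each original column letter the rank of its partner. The column letter sends its own key to the entry of that rank in the sorted copy, which forwards it to the row letter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from Lemma~\ref{lem:base}. Apply Lemma~\ref{lem:digit} with $X=H$ and $Y=H,H^2,\dots,H^{d-1}$, then Lemma~\ref{lem:swap}, and then Lemma~\ref{lem:digit} with $X=N$ and the same values of $Y$. This gives algorithms for
\[
\Partner(H,H),\quad\Partner(H,N),\quad\Partner(N,H),\quad\Partner(N,N),
\]
in that order. The last algorithm makes $d^2=O(1)$ calls to the first, so it takes $O(1)$ rounds. The recursion has constant depth, and each level stores $O(s)$ numbers per machine. Every constant is a sum of values of distinct letters of the initial batch, and each level adds at most one digit to an identifier. Thus all numbers have $O(\log n)$ bits.

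Each nonzero of $P_A$ or $P_B$ determines one letter of $W$ and its position, so $W$ is built in one round. Solve $\Partner(N,N)$ on $W$. When the row letter of key $n-i$ receives the answer $k-1$, output $(i,k)$. By Lemma~\ref{lem:encode}, these are exactly the nonzeros of $P_C$. All steps are deterministic and work for every $0<\delta<1$.
\end{proof}

\section{Applications}
\subsection{Sub-permutation matrices}
As in \cite{Tis13,Koo24}, we pad the input. Here the padding only requires one additional key.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Build $W$ as before, but give the row letter at position $2t-1$ the key $n$ if column $t$ of $P_A$ is zero. Likewise, give the column letter at position $2t$ the key $n$ if row $t$ of $P_B$ is zero. The proof that $W$ is perfect did not use the keys, so it still applies. Since $N>n$, we can solve $\Partner(N,N)$ on $W$.

For $i,k\in[0:n]$, let $x_i$ be the number of row letters of key less than $n-i$, and let $y_k$ be the number of column letters of key less than $k$. The calculation in Lemma~\ref{lem:encode} now gives $P_C^\Sigma(i,k)=y_k+M(x_i,y_k)$. If row $i$ of $P_A$ or column $k$ of $P_B$ is zero, then $x_{i-1}=x_i$ or $y_{k-1}=y_k$, and \eqref{eq:density} gives $P_C(i,k)=0$. Otherwise, \eqref{eq:density} shows that $P_C(i,k)=1$ exactly when the row letter of key $n-i$ and the column letter of key $k-1$ are partners. So we output the pairs of partners in which neither key is $n$.
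\end{proof}

\subsection{Longest increasing subsequence}
The $O(\log n)$-round LIS algorithm of \cite{Koo24} follows the divide-and-conquer of \cite{CHS23}, and uses subunit-Monge multiplication as a black box. Our algorithm can take the place of that subroutine, and the independent products on one level of the recursion can be processed as a single batch. We leave the reduction itself unchanged and refer to those papers for it.

\section{Discussion}
We have shown that constant-round unit-Monge multiplication follows from one scan routine and one digit-splitting reduction, used twice with a reflection in between. The total space stays linear because Lemma~\ref{lem:freeze} allows every switch to enter only one subproblem. Our argument concerns the product of two matrices, so it does not address Koo's question of whether exact LIS admits a fully-scalable algorithm with $O(1)$ rounds.

\end{document}
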